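\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Normal roots in free groups and a quantitative Freiheitssatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
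Magnus's normal root problem asks, for an element $v$ of a free group, to find all $w$ whose normal closure contains $v$. We solve it for almost all words in every rank at least three: with probability tending to one, the only normal roots of a long random word $v$ are the conjugates of $v^{\pm1}$. We also solve it for every product of two nontrivial words in disjoint alphabets. The second result comes from a sharp counting version of the Freiheitssatz: unless a normal root $w$ of $v$ is conjugate to $v^{\pm1}$, each letter of $w$ occurs in $v$ at least as many times as the primitivity rank of $v$. We do not solve the problem for arbitrary words.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

The word problem for a one-relator group asks which relations follow from a given relator. One can also fix the relation and ask which relators it follows from. Let $F$ be a free group of finite rank $r$. An element $w\in F$ is a \emph{normal root} of $v\in F$ if $v$ lies in the normal closure $\ncl{w}$. The conjugates of $v^{\pm1}$ are normal roots of $v$, and we call all other normal roots \emph{proper}.

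\begin{question}\label{q: Magnus}
What are the normal roots of a given $v\in F$? If $v\notin[F,F]$, are there only finitely many up to conjugacy?
\end{question}

The first part is the normal root problem, which Magnus posed in 1930 alongside the word problem \cite{Magnus}. Both parts are listed as open in the survey of Linton and Nyberg-Brodda \cite{LNB}. The restriction in the second part is needed, since in rank two every primitive element is a normal root of every element of $[F,F]$.

Whether a given $w$ is a normal root of $v$ is decidable, because one-relator groups have solvable word problem. The difficulty is that no bound on the length of $w$ is available, and the known solutions concern special words. Magnus treated primitive elements and the commutator $[a,b]$, among a few other cases. McCool \cite{McCool} found the normal roots of $[a^k,b]$. He also showed that $a^kb^l$ has finitely many normal roots up to conjugacy, and that they can be computed.

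Our main result solves the problem for almost every word as soon as $r\ge3$.

\begin{theoremA}[Theorem \ref{thm: generic}]\label{thmA: generic}
Let $r\ge3$, and let $v$ be uniformly distributed among the reduced words of length $n$ in $F$. The probability that $v$ has no proper normal root tends to $1$ as $n\to\infty$.
\end{theoremA}

The bound on the rank cannot be lowered. In rank two, every element is killed by some epimorphism $F\to\Z$, and the kernel of such a map is the normal closure of a primitive element.

We also solve the problem for the relators of all cyclically pinched one-relator groups.

\begin{theoremA}[Theorem \ref{thm: split}]\label{thmA: split}
Let $F=F_1\star F_2$ and $v=u_1u_2$ with $1\neq u_i\in F_i$. Write $u_1=a^k$ and $u_2=b^l$, where $k,l\ge1$ and $a,b$ are not proper powers. Then the normal roots of $v$ in $F$ are the conjugates of the normal roots of $a^kb^l$ in the free group $\langle a,b\rangle$. In particular, they form finitely many conjugacy classes, which can be computed, and none of them is proper if $k=1$ or $l=1$.
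\end{theoremA}

For instance, $x_1^{k_1}\cdots x_m^{k_m}$ has no proper normal root when $m\ge3$, the $x_i$ are distinct generators and all $k_i\ne0$. The finiteness and computability in Theorem \ref{thmA: split} rest on McCool's theorem. What we prove is the reduction to it.

These theorems fall short of a full answer to Question \ref{q: Magnus}. We neither prove nor disprove finiteness for an arbitrary $v\notin[F,F]$.

\subsection{More detailed statements of results}

The Freiheitssatz says that each letter of a cyclically reduced word $w$ occurs in each nontrivial consequence of $w$. Theorem \ref{thmA: split} follows from a version that counts the occurrences. The \emph{primitivity rank} $\pi(v)$, introduced by Puder \cite{Puder}, is the least rank of a subgroup of $F$ that contains $v$ as a non-primitive element, and is $\infty$ if there is no such subgroup.

\begin{theoremA}[Corollary \ref{cor: counting}]\label{thmA: counting}
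Let $v,w\in F$ be nontrivial cyclically reduced words with $v\in\ncl{w}$. Suppose that a generator $x$ occurs in $w$, and that $x^{\pm1}$ occurs $c$ times in $v$. Then some subgroup $V\le F$ of rank at most $c$ contains $v$ and a conjugate of $w$ that is a normal root of $v$ in $V$. If $w$ is a proper normal root, then $c\ge\pi(v)$.
\end{theoremA}

The rank bound is attained for every $c$; see Example \ref{example: sharp}. The proof is Magnus's rewriting process, arranged as a tower of infinite cyclic covers in the manner of Howie \cite{Howie}. The additional point is to choose each cover so that all $c$ occurrences of $x$ lift to the same level.

Theorem \ref{thmA: generic} follows from a criterion that can be checked on a given word. A reduced word $v$ of length $n$ traces a lattice path $0=S_0,S_1,\dots,S_n=\sigma$ in $\Z^r$. Suppose $\sigma\ne0$, let $\sigma^\perp$ be the space of linear forms on $\R^r$ that vanish on $\sigma$, and put $A=\Z^r/(\Q\sigma\cap\Z^r)$. We call $h\in\sigma^\perp$ a \emph{simple direction} if the sequence $h(S_0),\dots,h(S_n)$ attains its maximum exactly once.

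\begin{theoremA}[Theorem \ref{thm: criterion}]\label{thmA: criterion}
Let $r\ge2$ and $v\notin[F,F]$. Suppose that the simple directions of $v$ do not all lie in a closed half-space of $\sigma^\perp$, and that the images of the Fox derivatives of $v$ in $\CC[A]$ have no common factor other than units. Then $v$ has no proper normal root.
\end{theoremA}

Unique maxima of this kind go back to Brown's computation of the Bieri--Neumann--Strebel invariant \cite{Brown}. Sapir and \v{S}pakulov\'a \cite{SS} showed that a random word has a simple direction when $r\ge3$, by inserting commutators at the vertices of a convex hull. We verify the first hypothesis of Theorem \ref{thmA: criterion} by running their argument in each orthant. The second hypothesis is verified by a separate switching argument.

\subsection{Organization of the paper}

Section \ref{sec: covers} recalls the results of Magnus that we use and derives an inequality for abelian covers. Theorems \ref{thmA: counting} and \ref{thmA: split} are proved in Section \ref{sec: counting}, Theorem \ref{thmA: criterion} in Section \ref{sec: criterion}, and Theorem \ref{thmA: generic} in Section \ref{sec: random}. Section \ref{sec: questions} records what remains open.

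\section{Consequences in graphs and their covers}\label{sec: covers}

Let $\Gamma$ be a connected graph with a chosen orientation on each edge, and let $F(E)$ be the free group on its set $E$ of edges. A \emph{loop} in $\Gamma$ is a nonempty cyclically reduced closed edge path. Each loop is a cyclically reduced word in $F(E)$. A path \emph{crosses} an edge whenever it runs over it in either direction.

\begin{definition}
A loop $v$ is a \emph{consequence} of a set $R$ of loops if $v$ is null-homotopic in the complex obtained from $\Gamma$ by attaching disks along $R$.
\end{definition}

Identifying all vertices of $\Gamma$ exhibits $\pi_1\Gamma$ as a free factor of $F(E)$, hence as a retract. So $v$ is a consequence of $R$ if and only if $v\in\ncl{R}$ in $F(E)$. The free group on a subset of $E$ is also a retract of $F(E)$. Therefore the notion does not change if $\Gamma$ is replaced by a connected subgraph containing $v$ and $R$.

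We use the Freiheitssatz and its staggered form.

\begin{theorem}[Magnus \cite{Magnus}; see {\cite[Propositions II.5.1 and II.5.2]{LS}}]\label{thm: Magnus}
Let $v$ be a nontrivial cyclically reduced word in a free group.
\begin{enumerate}
\item If $v\in\ncl{w}$ and $w$ is cyclically reduced, then every generator occurring in $w$ occurs in $v$.
\item Let $Y$ be a finite linearly ordered set of generators. Let $w_1,\dots,w_m$ be cyclically reduced words, each involving some element of $Y$, such that the least and the greatest elements of $Y$ in $w_j$ are both strictly increasing in $j$. Suppose that $v\in\ncl{w_1,\dots,w_m}$ and that the elements of $Y$ in $v$ lie in an interval $I$. Then $v$ lies in the normal closure of those $w_j$ whose elements of $Y$ all lie in $I$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lemma: primitive}
A primitive element has no proper normal root. If a loop $v$ is a consequence of a loop $w$ and crosses some edge exactly once, then $w$ is a cyclic permutation of $v^{\pm1}$.
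\end{lemma}

\begin{proof}
Apply Theorem \ref{thm: Magnus}(1) in a basis containing the primitive element $v$. A normal root is then conjugate to a power of $v$, and abelianizing shows that the exponent is $\pm1$. A loop that crosses an edge exactly once is primitive in $F(E)$, which gives the second assertion.
\end{proof}

Now let $v$ be a consequence of a single loop $w$, and let $\phi\colon\pi_1\Gamma\to A$ be an epimorphism onto a free abelian group with $\phi(w)=0$. Then $\phi(v)=0$ too. In the cover with deck group $A$, fix lifts $\tilde v$ and $\tilde w$, which are loops, and a lift $\tilde e$ of each edge $e$. For a loop $\gamma$ in the cover, set
\[
D_e(\gamma)=\{a\in A : \gamma\text{ crosses }a\tilde e\}.
\]
The loop $\tilde v$ is a consequence of finitely many translates of $\tilde w$. A \emph{support} is a set $Q\subset A$ that is minimal subject to $\tilde v$ being a consequence of $\{q\tilde w:q\in Q\}$. Supports exist, and they are finite and nonempty.

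\begin{lemma}\label{lemma: top}
Let $Q$ be a support, $e$ an edge crossed by $w$, and $h\colon A\to\R$ an injective homomorphism. Then $D_e(\tilde v)$ is nonempty and
\[
\max h(Q)+\max h\bigl(D_e(\tilde w)\bigr)\le\max h\bigl(D_e(\tilde v)\bigr).
\]
\end{lemma}

\begin{proof}
The first assertion is Theorem \ref{thm: Magnus}(1). Let $Y$ consist of the edges $a\tilde e$ crossed by $\tilde v$ or by some $q\tilde w$ with $q\in Q$, ordered by $h(a)$. Order the loops $q\tilde w$ by $h(q)$. Since $D_e(q\tilde w)=q+D_e(\tilde w)$, Theorem \ref{thm: Magnus}(2) applies to the smallest interval containing the lifts of $e$ crossed by $\tilde v$. By the minimality of $Q$, every lift of $e$ crossed by some $q\tilde w$ lies in this interval.
\end{proof}

\section{A lower bound on the number of crossings}\label{sec: counting}

\subsection{The quantitative Freiheitssatz}

\begin{theorem}\label{thm: counting}
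Let $v$ and $w$ be loops in $\Gamma$, with $v$ a consequence of $w$. Let $e$ be an edge crossed by $w$, and suppose that $v$ crosses $e$ exactly $c$ times. Then there are a finite connected graph $\Theta$, an immersion $\Theta\to\Gamma$, and loops $v',w'$ in $\Theta$ lifting $v,w$, such that
\begin{enumerate}
\item $v'$ is a consequence of $w'$,
\item $v'$ crosses every edge of $\Theta$, and
\item $\pi_1\Theta$ has rank at most $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider all triples $(\Theta,v',w')$ satisfying (1) and (2). The subgraph of $\Gamma$ traced by $v$ contains $w$ by Theorem \ref{thm: Magnus}(1), so such a triple exists. By (2), the number of vertices of $\Theta$ is at most the length of $v$. Choose a triple for which this number is largest. We show that it satisfies (3).

Suppose that the rank exceeds $c$. Let $e'$ be a lift of $e$ crossed by $w'$, and let $o$ be its initial vertex. The loop $v'$ crosses $e'$ some number $c'$ of times, with $1\le c'\le c$. In each crossing, mark the moment at which $v'$ is at the initial end of $e'$. For $2\le i\le c'$, the subpath $\gamma_i$ of $v'$ from the first marked moment to the $i$th is a closed path at $o$. The $c'$ classes $w',\gamma_2,\dots,\gamma_{c'}$ do not span $H_1(\Theta;\Q)$, so some epimorphism $\phi\colon\pi_1\Theta\to\Z$ kills all of them.

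Lift $v'$ and $w'$ to loops $\tilde v$ and $\tilde w$ in the corresponding cover. Each $\gamma_i$ lifts to a closed path, so $\tilde v$ is at the same vertex at all marked moments. Thus $D_{e'}(\tilde v)$ is a single point. Let $Q\subset\Z$ be a support. Adding the inequalities of Lemma \ref{lemma: top} for $h=\mathrm{id}$ and $h=-\mathrm{id}$ gives $\max Q-\min Q\le0$. Hence $\tilde v$ is a consequence of a single translate $q\tilde w$.

Let $\Theta'$ be the subgraph traced by $\tilde v$. It contains $q\tilde w$ by Theorem \ref{thm: Magnus}(1), so $(\Theta',\tilde v,q\tilde w)$ satisfies (1) and (2). The immersion $\Theta'\to\Theta$ is surjective by (2), so it is bijective on vertices by our choice of $\Theta$. An immersion that is injective on vertices is injective on edges, so $\Theta'\to\Theta$ is an isomorphism. Then every closed path in $\Theta$ has a closed lift. This means that $\phi=0$, a contradiction.
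\end{proof}

\begin{corollary}\label{cor: counting}
Let $v,w\in F$ be nontrivial cyclically reduced words with $v\in\ncl w$. Suppose that a generator $x$ occurs in $w$, and that $x^{\pm1}$ occurs $c$ times in $v$. Then a conjugate of $w$ is a normal root of $v$ in a subgroup $V\le F$ of rank at most $c$. If $w$ is a proper normal root, then $c\ge\pi(v)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm: counting} to the rose with fundamental group $F$. Immersions of graphs are $\pi_1$-injective, so we may take $V=\pi_1\Theta$, based at the starting point of $v'$. If $w$ is proper, then $v$ is not primitive in $V$ by Lemma \ref{lemma: primitive}.
\end{proof}

\begin{example}\label{example: sharp}
The rank bound is clearly attained when $c=1$. For $c\ge2$, take $w=x$ and
\[
v=x\,(y_1xy_1^{-1})\cdots(y_{c-1}xy_{c-1}^{-1}),
\]
where $x,y_1,\dots,y_{c-1}$ are distinct generators. Suppose that a conjugate of $w$ is a normal root of $v$ in $V\le F$. Let $\Theta$ be the subgraph traced by $v$ in the cover corresponding to $V$. By Lemma \ref{lemma: primitive}, no edge of $\Theta$ is crossed exactly once. So $\Theta$ has one edge labeled $y_i$ for each $i$, and every occurrence of $x$ lifts to a closed edge. Each vertex of $\Theta$ therefore carries exactly one closed $x$-edge, and there are $c-1$ other edges. Thus $\pi_1\Theta$ has rank $c$, and it is a free factor of $V$.
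\end{example}

\subsection{Products of words in disjoint alphabets}

\begin{theorem}\label{thm: split}
Let $F=F_1\star F_2$ and $v=a^kb^l$, where $k,l\ge1$ and the nontrivial elements $a\in F_1$, $b\in F_2$ are not proper powers. Then every normal root of $v$ in $F$ is conjugate to a normal root of $v$ in $\langle a,b\rangle$.
\end{theorem}

\begin{proof}
Let $\Gamma$ consist of roses for $F_1$ and $F_2$ joined by an edge $e$. The element $v$ is represented by the loop $u_1\,e\,u_2\,e^{-1}$, where $u_1$ and $u_2$ are the reduced paths for $a^k$ and $b^l$. A normal root $w$ is not conjugate into a factor, since the retraction onto the other factor does not kill $v$. So the loop representing $w$ crosses $e$, and Theorem \ref{thm: counting} applies with $c=2$.

If the two crossings of $e$ lift to different edges of $\Theta$, then $w$ is conjugate to $v^{\pm1}$ by Lemma \ref{lemma: primitive}. Otherwise $v'=u_1'\,e'\,u_2'\,e'^{-1}$, where $u_1'$ and $u_2'$ are closed paths. They lie over different roses, so they trace disjoint subgraphs, and $\Theta$ is the union of these subgraphs and $e'$. Hence $\pi_1\Theta=V_1\star V_2$ with $a^k\in V_1\le F_1$ and $b^l\in V_2\le F_2$. The rank is at most two, so $V_1$ and $V_2$ are cyclic. Therefore $V_1\le\langle a\rangle$ and $V_2\le\langle b\rangle$, and $w'$ gives a normal root of $v$ in $\langle a,b\rangle$.
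\end{proof}

Conversely, a normal root in $\langle a,b\rangle$ is a normal root in $F$. The remaining assertions of Theorem \ref{thmA: split} follow from McCool's theorem on $a^kb^l$, stated in Section \ref{sec: intro}, and from Lemma \ref{lemma: primitive}, since $a^kb^l$ is primitive in $\langle a,b\rangle$ when $k=1$ or $l=1$.

\section{A criterion for having no proper normal root}\label{sec: criterion}

Let $v\notin[F,F]$ be a reduced word of length $n$, with $S_k$, $\sigma$ and $A$ as in Section \ref{sec: intro}. We identify $\sigma^\perp$ with $\mathrm{Hom}(A,\R)$. The simple directions form an open subset of $\sigma^\perp$, and the forms that are injective on $A$ are dense in $\sigma^\perp$.

The cover of the rose with deck group $A$ has vertex set $A$. For each generator $x$ and each $a\in A$, it has an edge $a\tilde x$ from $a$ to $a+x$. The word $v$ lifts to a closed reduced path starting at $0$. Let $f_x\in\Z[A]$ be the element whose coefficient at $a$ is the signed number of times this path crosses $a\tilde x$. This is the image of the Fox derivative $\partial v/\partial x$. Its coefficients add up to the exponent sum $\sigma_x$.

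\begin{theorem}\label{thm: criterion}
Let $r\ge2$, and suppose that
\begin{enumerate}
\item for every nonzero $q\in A\otimes\R$ there is a simple direction $h$ with $h(q)>0$, and
\item every common divisor of the elements $f_x$ in $\CC[A]$ is a unit.
\end{enumerate}
Then $v$ has no proper normal root.
\end{theorem}

\begin{proof}
Let $w$ be a cyclically reduced normal root. The nonzero vector $\sigma$ is a multiple of the class of $w$ in $\Z^r$, so $w$ dies in $A$, and we are in the setting of Lemma \ref{lemma: top}. Take $\tilde v$ to be the cyclic reduction of the closed path above, which has the same signed crossing numbers. Fix a lift $\tilde w$ and a support $Q$.

As a $1$-cycle, $\tilde v$ is an integral combination of the cycles $q\tilde w$ with $q\in Q$. So there is $\lambda\in\Z[A]$, supported in $Q$, such that
\[
f_x=\lambda g_x\qquad\text{for every generator }x,
\]
where $g_x$ records the signed crossings of $\tilde w$ and is supported in $D_x(\tilde w)$. By (2), $\lambda$ is a unit of $\CC[A]$. It is therefore supported at a single point $q_0\in Q$.

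Let $h$ be a simple direction that is injective on $A$, and let $k$ be the time at which $h(S_k)$ is largest. Then $0<k<n$, because $h(S_0)=h(S_n)$. Let $a\tilde x$ be the edge crossed in the $k$th step. Its higher endpoint is the image of $S_k$, so no higher lift of $x$ is crossed. Any crossing of $a\tilde x$ visits that endpoint, so it is step $k$ or step $k+1$, and step $k+1$ is excluded because $v$ is reduced. Thus $a\tilde x$ is crossed exactly once, and in particular it survives in $\tilde v$. It follows that
\[
h(a)=\max h\bigl(D_x(\tilde v)\bigr),
\]
and that the coefficient of $f_x$ at $a$ is $\pm1$. The latter gives $a-q_0\in D_x(\tilde w)$. By Lemma \ref{lemma: top}, $\max h(Q)+h(a-q_0)\le h(a)$, that is,
\[
h(q-q_0)\le0\qquad\text{for all }q\in Q.
\]

By openness and density, this inequality holds for every simple direction. Now (1) forces $Q=\{q_0\}$. So $\tilde v$ is a consequence of one lift of $w$, and we have seen that it crosses some edge exactly once. Lemma \ref{lemma: primitive} shows that $w$ is conjugate to $v^{\pm1}$.
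\end{proof}

\section{Random words}\label{sec: random}

In this section $r\ge3$, and $v$ is uniform in the set $W_n$ of reduced words of length $n$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. We need two facts from probability.

The first is the invariance principle for finite Markov chains; compare \cite{SS}. The steps $\xi_k=S_k-S_{k-1}$ form a stationary, irreducible and aperiodic chain, and $\mathbb E[\xi_{k+1}\mid\xi_k]=\xi_k/(2r-1)$. Summing the resulting geometric series shows that the asymptotic covariance is $1/(r-1)$ times the identity. So the linearly interpolated path
\begin{equation}\label{eqn: Donsker}
t\longmapsto\sqrt{(r-1)/n}\;S_{nt},\qquad 0\le t\le1,
\end{equation}
converges in law, in the uniform topology, to a standard Brownian motion $B$ in $\R^r$. In particular, all coordinates of $\sigma$ are nonzero with high probability.

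The second is that the convex hull of a planar Brownian path on a fixed interval $[0,T]$ almost surely has $C^1$ boundary \cite{CHM}. We use it as follows. Let $\beta_t=B_t-tB_1$ be the Brownian bridge, and fix linearly independent forms $h,h'$. Almost surely, each of $h(\beta)$ and $h'(\beta)$ has a unique maximizing time, lying in $(0,1)$. These two times are almost surely different. Indeed, if they agreed, the convex hull of $(h,h')(\beta[0,T])$ would have a corner for some rational $T<1$, and the law of $\beta$ on $[0,T]$ is absolutely continuous with respect to that of $B$.

\subsection{Simple directions}

\begin{proposition}\label{prop: directions}
Condition (1) of Theorem \ref{thm: criterion} holds with high probability.
\end{proposition}

\begin{proof}
For each $\sigma\ne0$, choose an orthonormal basis of $\sigma^\perp$ that depends only on $\sigma/|\sigma|$, and does so continuously away from one point of the sphere. This identifies $\sigma^\perp$ with $\R^{r-1}$. Condition (1) holds if every open orthant contains a simple direction, since every nonzero $q$ is positive on some open orthant. So it is enough to treat one open orthant $O$.

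Let $P$ be the convex hull of the images of $S_0,\dots,S_n$ in $A\otimes\R$. Let $N(v)$ be the number of vertices of $P$ at which some $h\in O$ that is injective on $A$ attains its maximum.

We first show that, for each fixed $K$, we have $N(v)\ge K$ with high probability. By Skorokhod's representation theorem, we may assume that \eqref{eqn: Donsker} converges almost surely. Then the chosen bases converge almost surely to the basis of $B_1^\perp$. Fix $K$ pairwise linearly independent points of $O$, and let $h_1,\dots,h_K$ be the corresponding forms in $B_1^\perp$. We have $h_i(B_t)=h_i(\beta_t)$, and $\beta$ is independent of $B_1$. Hence the maximizing times of the $h_i(B)$ are almost surely unique and pairwise distinct. By uniqueness, the corresponding points of $\R^r/\R B_1$ are distinct too. For each $n$, approximate $h_i$ by a form in $O\subset\sigma^\perp$ that is injective on $A$, with error tending to zero. By uniform convergence, these $K$ forms attain their maxima at distinct vertices of $P$ for all large $n$.

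Now let $\mathcal B\subset W_n$ be the set of words with $\sigma\neq0$ and $N(v)\ge K$ that have no simple direction in $O$. Take $v\in\mathcal B$, one of the vertices counted by $N(v)$, a form $h\in O$ witnessing it, and a time $k$ at which the vertex is visited. As $h$ is injective on $A$ and $A$ has rank at least two, $h$ is nonzero on at least two generators. Inverting them if necessary, we get letters $x,y$ with $h(x),h(y)>0$. Insert $xyx^{-1}y^{-1}$ after the first $k$ letters of $v$ to form a word $v'$.

Since $h(S_k)$ is maximal, the letter preceding the insertion is not $x^{-1}$, and the letter following it is not $y$. Thus $v'\in W_{n+4}$. It has the same $\sigma$ as $v$, and $h$ is a simple direction of $v'$. Moreover, every simple direction of $v'$ in $O$ has its maximizing time in $\{k+1,k+2,k+3\}$, since otherwise it would be a simple direction of $v$. So $v'$ determines $k$, and hence the pair $(v,k)$, up to three possibilities.

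Different vertices give different times $k$. Therefore
\[
K\,|\mathcal B|\le3\,|W_{n+4}|=3(2r-1)^4\,|W_n|.
\]
The probability that $O$ contains no simple direction thus has upper limit at most $3(2r-1)^4/K$, and $K$ is arbitrary.
\end{proof}

\subsection{Common factors of the Fox derivatives}

\begin{proposition}\label{prop: coprime}
Condition (2) of Theorem \ref{thm: criterion} holds with high probability.
\end{proposition}

\begin{proof}
Fix three distinct generators $x,y,z$. Cut $v$ into consecutive blocks of four letters, ignoring a shorter block at the end. A block is a \emph{site} if it reads $zxyz$ or $zyxz$, and its \emph{position} is the point of $\Z^r$ reached after its first letter. \emph{Switching} a site exchanges these two readings. This keeps the word reduced, and it changes neither $\sigma$, nor $f_z$, nor the set of sites, nor their positions. Switching partitions $W_n$ into classes. Conditionally on the class, the readings of the sites are independent and uniform.

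Call a class \emph{good} if $\sigma_z\ne0$ and every nonzero linear form $\nu$ on $\R^r$ takes at least $n^{1/4}$ distinct values on the positions of the sites. We claim that the class of $v$ is good with high probability. A Brownian path is almost surely not contained in a hyperplane. So by \eqref{eqn: Donsker}, with high probability,
\[
\max_k\nu(S_k)-\min_k\nu(S_k)\ge n^{2/5}\qquad\text{for all }\nu\text{ of norm }1.
\]
Given all earlier letters, the second of two consecutive blocks is a site with probability bounded below in terms of $r$. Hence, with high probability, every $\lfloor n^{1/10}\rfloor$ consecutive letters include the first letter of a site. When both events occur, the values of a unit form $\nu$ at consecutive sites differ by at most $n^{1/10}$, and they span an interval of length at least $n^{2/5}-2n^{1/10}$. This proves the claim.

Now condition on a good class, and write $A$ multiplicatively. We have $f_z\ne0$ because $\sigma_z\neq0$. We first bound the number of its irreducible factors. For each generator $g\ne z$, the integral form $p\mapsto\sigma_zp_g-\sigma_gp_z$ vanishes on $\sigma$, and together these $r-1$ forms embed $A$ in $\Z^{r-1}$. Define the width of a nonzero element of $\CC[A]$ as the sum, over these forms, of the maximum minus the minimum on its support. Width is additive under products, and it is at least $1$ on non-units. Each step of the path changes each form by at most $n$, so $f_z$ has width at most $rn^2$. It therefore has at most $rn^2$ irreducible factors, up to units.

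Fix one such factor $\rho$, and let $L$ be the fraction field of $\CC[A]/(\rho)$. It has transcendence degree $r-2\ge1$ over $\CC$. Since $\sigma_z\ne0$, the images of $x$ and $y$ in $A$ are independent, so $A/\langle x,y\rangle$ has rank $r-3$. Consequently $x$ and $y$ are not both equal to $1$ in $L$.

Let $a_i\in A$ be the image of the position of the $i$th site. Put $\varepsilon_i=0$ if this site reads $zxyz$, and $\varepsilon_i=1$ otherwise. Then
\[
f_x=f_x^0+(y-1)\sum_i\varepsilon_ia_i,\qquad
f_y=f_y^0+(1-x)\sum_i\varepsilon_ia_i,
\]
where $f_x^0$ and $f_y^0$ depend only on the class. So if $\rho$ divides both $f_x$ and $f_y$, then
\begin{equation}\label{eqn: sum}
\sum_i\varepsilon_ia_i=\kappa\quad\text{in }L,
\end{equation}
for an element $\kappa$ that depends only on the class and on $\rho$.

Some $a\in A$ is transcendental over $\CC$ in $L$. Extend the $a$-adic valuation of $\CC(a)$ to a real valuation $\nu$ of the finitely generated extension $L$. It induces a nonzero homomorphism $A\to\R$. As the class is good, there is a set $J$ of at least $n^{1/4}$ sites for which the values $\nu(a_i)$ are distinct. A nontrivial combination of these $a_i$ with coefficients in $\{0,\pm1\}$ has a unique term of least valuation, so it is nonzero in $L$. Thus, once the $\varepsilon_i$ with $i\notin J$ are fixed, at most one choice of the others satisfies \eqref{eqn: sum}.

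So \eqref{eqn: sum} has conditional probability at most $2^{-n^{1/4}}$. Summing over $\rho$, the conditional probability that $f_x,f_y,f_z$ have a common irreducible factor is at most $rn^2\,2^{-n^{1/4}}$, which tends to $0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm: generic}
For $r\ge3$, a uniformly random $v\in W_n$ has no proper normal root with high probability.
\end{theorem}

\begin{proof}
With high probability $\sigma\ne0$ and, by Propositions \ref{prop: directions} and \ref{prop: coprime}, both hypotheses of Theorem \ref{thm: criterion} hold.
\end{proof}

The cyclically reduced words form a proportion of $W_n$ that is bounded away from zero, so the theorem also holds for random cyclically reduced words.

\section{Questions}\label{sec: questions}

Both halves of Section \ref{sec: random} use $r\ge3$. In rank two there are only two directions up to scaling, and the Fox derivatives share the Alexander polynomial as a factor.

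\begin{question}
In rank two, is every proper normal root of a random word primitive, with high probability?
\end{question}

The remaining case of Question \ref{q: Magnus} amounts to bounding the length of a normal root. Lemma \ref{lemma: top} confines a lift of the root to a bounded region of the cover with deck group $A$. It does not limit how often that lift crosses each edge.

\begin{question}
For $v\notin[F,F]$, is the length of a cyclically reduced normal root of $v$ bounded by a computable function of the length of $v$? Is this true at least for the normal roots $w$ with $\pi(w)\ge3$?
\end{question}

\end{document}
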